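\documentclass[a4paper,leqno,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newcommand\R{{\mathbb R}}
\newcommand\G{\mathcal G}
\newcommand\K{\mathcal K}
\newcommand\RR{\mathcal R}
\newcommand\St{\mathcal S}
\newcommand\s{\mathbf s}
\newcommand\f{\frac}
\newcommand\tf{\tfrac}
\newcommand\mis{\mathop{\rm meas}}
\newcommand\Hm{H^1_\mu(\G)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Optimal thresholds for NLS ground states\\on metric graphs with localized nonlinearities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider the focusing NLS energy with exponent $p\in[4,6)$ on a metric graph with $N$ half-lines, the nonlinearity acting only on the compact core. Ground states of given mass are known to exist if the core is long enough, and not to exist if it is short enough. We determine the best possible values of these two thresholds for all $p$ and $N$. We also find the optimal nonexistence threshold for every prescribed topology, and an existence threshold which is optimal for a large class of topologies. For $p=4$ we list all the topologies on which the threshold has its largest possible value regardless of the edge lengths.
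\end{abstract}

\smallskip

\noindent{\small Keywords: metric graphs, NLS energy, ground states, localized nonlinearity, optimal constants.}

\section{Introduction}\label{sec:intro}

Let $\G$ be a metric graph formed by a compact connected graph $\K$, of total length $L$, and by $N\geq1$ half-lines attached to it. This paper is about the minimizers, or \emph{ground states}, of the energy
\begin{equation}\label{eq:energy}
 E(u,\G):=\f12\|u'\|_{L^2(\G)}^2-\f1p\|u\|_{L^p(\K)}^p
\end{equation}
among the functions $u\in H^1(\G)$ of mass $\|u\|_{L^2(\G)}^2=\mu$.

Tentarelli \cite{T} proved that ground states always exist if $p\in(2,4)$. For $p\in[4,6)$ he found two constants $L_1,L_2$ such that they exist if $L>L_1$ and do not exist if $L<L_2$. With $\beta=\f{p-2}{6-p}$, his existence condition can be written as
\begin{equation}\label{eq:T}
 \mu^\beta L>c_pN^{\f4{6-p}},\qquad c_p=\left(\f{p^2(p-2)^{p-2}}{256\,(p-4)^{p-4}}\right)^{\f1{6-p}},\qquad c_4=\f12 .
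\end{equation}
His nonexistence condition was improved by Serra and Tentarelli \cite[Corollary 3.4]{ST} to
\begin{equation}\label{eq:ST}
 \mu^\beta L<\left(\f p2\right)^{\f2{6-p}}\mathcal C_p^{\f{4-p}{6-p}}\,\mathcal C_\infty^{-p},
\end{equation}
where $\mathcal C_p$ and $\mathcal C_\infty$ are the best constants in the inequalities $\|u\|_p^p\leq\mathcal C_p\|u\|_2^{p/2+1}\|u'\|_2^{p/2-1}$ and $\|u\|_\infty\leq\mathcal C_\infty\|u\|_2^{1/2}\|u'\|_2^{1/2}$ on $\G$. To our knowledge these are the best results available (see the survey \cite{BCT}). In general they leave a wide gap.

\medskip
We describe our results informally here; the statements are in Section \ref{sec:results}. On each graph a single number $\Lambda(\G)$ separates the values of $\mu^\beta L$ for which ground states exist from those for which they do not (Theorem \ref{th:threshold}). The real problem is to locate $\Lambda(\G)$. Our main result, Theorem \ref{th:main}, bounds it from both sides by constants that depend only on the topology of $\G$. Each constant is the infimum of an explicit function of one variable. The lower bound is optimal for \emph{every} topology and every $p\in[4,6)$.

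As a consequence we obtain the exact range of $\Lambda$ over the graphs with $N$ half-lines, and hence the best possible $L_1$ and $L_2$ (Corollary \ref{cor:range}). The best $L_2$ is the threshold of a segment with all the half-lines at one endpoint, while the best $L_1$ is the one given by \eqref{eq:T}. In particular, the gap cannot be closed in terms of $p$, $\mu$ and $N$ alone, unless $(p,N)=(4,1)$. Theorem \ref{th:four} gives more precise information for $p=4$. One question is not completely settled: for a \emph{fixed} topology, our upper bound is optimal only under additional assumptions (see Remark \ref{rem:limits}).

\medskip
Localized nonlinearities were proposed in \cite{GSD} to model scattering through a nonlinear network. The description of a threshold by a Gagliardo--Nirenberg quotient, as in Theorem \ref{th:threshold}, follows \cite{ADST}, which treats the square grid, and \cite{DT}, which treats \eqref{eq:energy} for $p=6$. In \cite{DT} it is also shown, for $p=6$ and $N=1$, that functions which are constant on $\K$ are almost optimal when $\K$ is very intricate.

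Several ideas come from the linear theory. Band and L\'evy \cite{BL} optimize the spectral gap over the edge lengths; bridges and the graphs they call \emph{stowers} play a role there similar to the one they play here. For the first eigenvalue with $\delta$ couplings, the extremality of a segment is proved in \cite{KKT}. Upper bounds for eigenvalues in terms of cycles and terminal vertices appear in \cite{A,BKKM,C}. Our lower bound combines the counting of preimages, as in \cite{F,AST}, with the inequality $|u'|^2+V(u)\geq2\sqrt{V(u)}\,|u'|$, familiar from phase transitions \cite{M}. The new point is the choice of $V$: it contains two multipliers, one for the mass and one for the length of $\K$, which are fitted to the function $u$.

\medskip
Section \ref{sec:setting} fixes the notation and Section \ref{sec:results} contains the statements. The tools are developed in Section \ref{sec:aux} and the theorems are proved in Section \ref{sec:proofs}.

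\section{Setting and notation}\label{sec:setting}

Throughout, $\K$ is a connected metric graph with finitely many edges, all bounded, and $L:=\mis(\K)>0$. Loops and multiple edges are allowed. The graph $\G$ is obtained by attaching $N\geq1$ half-lines at vertices of $\K$, and $\RR$ is the union of the half-lines. As usual, $H^1(\G)$ consists of the continuous functions on $\G$ which are $H^1$ on each edge. There is no loss in considering real functions only. We set
\[
 \Hm:=\{u\in H^1(\G):\|u\|_{L^2(\G)}^2=\mu\},\qquad\mu>0,
\]
and write $\|\cdot\|_r$ for the norm of $L^r(\G)$. We always assume $4\leq p<6$, and put
\[
 q=\f p2,\qquad\theta=\f{p-2}4,\qquad\gamma=\f{p-4}4,\qquad\beta=\f\theta{1-\theta}=\f{p-2}{6-p}.
\]

For $u\in H^1(\G)\setminus\{0\}$ define
\[
 Q(u,\G):=L\left(\f p2\,\f{\|u'\|_2^2\,\|u\|_2^{p-2}}{\|u\|_{L^p(\K)}^p}\right)^{\f2{6-p}}\in(0,\infty],\qquad\Lambda(\G):=\inf_{u\neq0}Q(u,\G).
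\]
The quotient does not change if $u$ is multiplied by a constant, if $u$ is replaced by $|u|$, or if the graph is dilated. Moreover,
\begin{equation}\label{eq:sign}
 E(u,\G)\ \text{ has the same sign as }\ Q(u,\G)-\mu^\beta L\qquad\forall u\in\Hm .
\end{equation}

We denote by $[\G]$ the family of the graphs obtained from $\G$ by giving arbitrary positive lengths to the bounded edges. We call it the \emph{topology} of $\G$. The following numbers depend only on $[\G]$.

\begin{definition}\label{def:top}
 A \emph{bridge} is an edge of $\K$ such that removing its interior splits $\K$ into two components (possibly single vertices), called its \emph{sides}. We let $j$ be the least number of half-lines attached to a side of a bridge, and we set $j=N/2$ if there are no bridges. Thus $0\leq j\leq N/2$.

 Let $b$ be the number of independent cycles of $\K$, let $\nu$ be the number of \emph{terminal} vertices (vertices of $\K$ with degree one in $\G$), and let $m$ be the number of vertices at which half-lines are attached. We set
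 \[
  d:=2b+\nu,\qquad d^*:=d+2(m-1)\geq1 .
 \]
\end{definition}

Finally we introduce the constants. Let $\phi:\R\to(0,\infty)$ be the inverse of the increasing function $r\mapsto r^{q-1}-1/r$, and set
\[
 F_s(\tau):=\tau^{-\gamma}\int_0^s\phi\big(\tau(1-\sigma^2)\big)\,d\sigma,\qquad s\geq0,\quad\tau>0 .
\]

\begin{definition}\label{def:const}
 A \emph{splitting} of $N$ is a finite list $\s=(s_1,\dots,s_k)$ of nonnegative real numbers with sum $N$. It is \emph{degenerate} if $p=4$ and $\sum_is_i^3\leq3N$. We put $F_\s:=\sum_iF_{s_i}$ and
 \[
  \Lambda_\s:=\kappa_p\Big(\inf_{\tau>0}F_\s(\tau)\Big)^{\f4{6-p}},\qquad\kappa_p:=(1-\theta)\,\theta^\beta q^{\f2{6-p}} .
 \]
 We write $\Lambda^-(N,j)$ for $\Lambda_\s$ when $\s=(j,N-j)$, and $\Lambda^+(N,d)$ when $\s$ consists of $d$ numbers equal to $N/d$.
\end{definition}

By Proposition \ref{pr:F} below, $\Lambda_\s=N^2/2$ if $\s$ is degenerate. Otherwise the infimum is attained at the only zero of $F_\s'$.

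\section{Main results}\label{sec:results}

The first result identifies $\Lambda(\G)$ as the threshold of the graph. For $p=4$ one always has $\Lambda(\G)\leq N^2/2$, see \eqref{eq:flat}.

\begin{theorem}\label{th:threshold}
 We have $0<\Lambda(\G)<\infty$. Ground states of mass $\mu$ exist if $\mu^\beta L>\Lambda(\G)$ and do not exist if $\mu^\beta L<\Lambda(\G)$. They also exist if $\mu^\beta L=\Lambda(\G)$, except possibly when $p=4$ and $\Lambda(\G)=N^2/2$.
\end{theorem}

The next theorem is the main result of the paper. Let
\[
 d_{p,N}:=\f2\pi\sqrt{p-1}\,\Big(\f8p\Big)^{\beta/2}c_pN^{\f4{6-p}},\qquad\text{so that}\quad d_{4,N}=\f{\sqrt6}\pi N^2 .
\]

\begin{theorem}\label{th:main}
 For every graph $\G$ and every $p\in[4,6)$,
 \begin{equation}\label{eq:bounds}
  \Lambda^-(N,j)\leq\Lambda(\G)\leq\Lambda^+(N,d^*).
 \end{equation}
 The lower bound is optimal for every topology:
 \begin{equation}\label{eq:inf}
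  \inf_{\G'\in[\G]}\Lambda(\G')=\Lambda^-(N,j).
 \end{equation}
 If $d\geq d_{p,N}$, then also
 \begin{equation}\label{eq:sup}
  \sup_{\G'\in[\G]}\Lambda(\G')\geq\Lambda^+(N,d).
 \end{equation}
 In particular, the upper bound is optimal on $[\G]$ if $d\geq d_{p,N}$ and either $m=1$ or $p=4$.
\end{theorem}

\begin{example}\label{ex:one}
 If $\K$ has only one edge, then $[\G]$ consists of the dilations of $\G$, so \eqref{eq:inf} gives the exact threshold. It equals $\Lambda^-(N,j)$ for a segment with $j$ half-lines at one endpoint and $N-j\geq j$ at the other. The case $N=2$, $j=1$ is the real line with the nonlinearity on an interval. For a loop with $N$ half-lines at one point, which is the tadpole if $N=1$, the threshold is $\Lambda^-(N,N/2)$.
\end{example}

When only the number of half-lines is prescribed, the answer is complete.

\begin{corollary}\label{cor:range}
 As $\G$ varies among all graphs with $N$ half-lines, the set of the values of $\Lambda(\G)$ is
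 \[
  \Big[\Lambda^-(N,0),\ c_pN^{\f4{6-p}}\Big)\quad\text{if }p\in(4,6),\qquad\Big[\Lambda^-(N,0),\ \f{N^2}2\Big]\quad\text{if }p=4 .
 \]
 Hence the best constants $L_1,L_2$, depending only on $p,\mu,N$, such that ground states exist for $L>L_1$ and do not exist for $L<L_2$, are
 \[
  L_1=c_pN^{\f4{6-p}}\mu^{-\beta},\qquad L_2=\Lambda^-(N,0)\,\mu^{-\beta}.
 \]
 They coincide only for $(p,N)=(4,1)$.
\end{corollary}

Our last result concerns $p=4$. It shows, among other things, that in the case left out by Theorem \ref{th:threshold} both existence and nonexistence occur.

\begin{theorem}\label{th:four}
 Let $p=4$.
 \begin{itemize}
  \item[(i)] We have $\Lambda=N^2/2$ on the whole of $[\G]$ if and only if either $N=1$, or $N\in\{2,3\}$ and $j\geq1$. In these cases ground states exist if and only if $\mu L>N^2/2$.
  \item[(ii)] For every $N\geq7$ there is a graph with $N$ half-lines on which ground states exist if and only if $\mu L\geq N^2/2$.
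 \end{itemize}
\end{theorem}

\begin{remark}
 Let us compare with \eqref{eq:ST} for $p=4$, where its right-hand side is $2\mathcal C_\infty^{-4}$. This number never exceeds $2$, and it equals $1/2$ if there is a terminal vertex. Here $\phi(2x)=x+\sqrt{1+x^2}$ and $\kappa_4=1/2$, so that
 \[
  \Lambda^-(N,0)=\f12\inf_{\tau>0}\left(\tau\Big(N-\f{N^3}3\Big)+\int_0^N\sqrt{1+\tau^2(1-\sigma^2)^2}\,d\sigma\right)^2 .
 \]
 Using $\phi(2x)\geq1+x$ for $\sigma\in(0,1)$ and $\phi(2x)\geq(\sqrt3+x)/2$ for $\sigma\in(1,2)$, we find $\Lambda^-(N,0)\geq\f78+\f{\sqrt3}2>1.74$ for all $N\geq2$. In Theorem \ref{th:four}(i), the value of the threshold for $N\leq2$ can also be deduced from \eqref{eq:T} and \eqref{eq:ST}; the value $9/2$ for $N=3$ cannot. Note that the constants in \eqref{eq:ST} may depend on the edge lengths, whereas \eqref{eq:inf} expresses optimality among the bounds that do not.
\end{remark}

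\begin{remark}\label{rem:limits}
 Suppose that $\G$ has a terminal edge of length $l$. A function which is affine on this edge and zero elsewhere gives
 \begin{equation}\label{eq:tent}
  \Lambda(\G)\leq3^{-\beta}\Big(\f{p(p+1)}2\Big)^{\f2{6-p}}\f Ll,\qquad\text{that is,}\quad\Lambda(\G)\leq\f{10L}{3l}\ \text{ if }p=4 .
 \end{equation}
 So the optimal $L_2$ stays bounded as $N\to\infty$, while the optimal $L_1$ diverges.

 Now let $p=4$, and let $\K$ be a star with $d$ edges and with the half-lines at its centre. Then \eqref{eq:tent} gives $\Lambda\leq10d/3$ on $[\G]$, whereas $\Lambda^+(N,d)=N^2/2$ as soon as $d\geq N/\sqrt3$. Therefore \eqref{eq:sup} is false without a lower bound on $d$, and $d_{4,N}$ has the right order in $N$. We do not determine $\sup_{[\G]}\Lambda$ for all topologies.
\end{remark}

\section{Preliminary and auxiliary results}\label{sec:aux}

We use the following facts from \cite[Theorem 3.1 and Section 4]{T}.

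\begin{proposition}\label{pr:T}
 The infimum of $E(\cdot,\G)$ on $\Hm$ is nonpositive, and it is attained if it is negative. Up to a change of sign, every ground state is positive. For some $\lambda\in\R$ it solves $u''+\chi_\K u^{p-1}=\lambda u$ on each edge, with Kirchhoff conditions at the vertices.
\end{proposition}

We also need three elementary estimates. Let $v_1,\dots,v_N$ be the initial vertices of the half-lines, with repetitions. Integrating $(u^2)'$ along a simple path to infinity, or along all the half-lines, we get
\begin{equation}\label{eq:GN}
 \|u\|_\infty^2\leq2\|u\|_2\|u'\|_2,\qquad\sum_{i=1}^Nu(v_i)^2\leq2\|u\|_{L^2(\RR)}\|u'\|_{L^2(\RR)} .
\end{equation}
If $p=4$ and, as in \cite{T}, we take $u=1$ on $\K$ and $u=e^{-\varepsilon x}$ on the half-lines, then $Q(u,\G)=N^2/2+\varepsilon NL$. Hence
\begin{equation}\label{eq:flat}
 \Lambda(\G)\leq N^2/2\qquad\text{if }p=4 .
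\end{equation}

Next we study the constants of Definition \ref{def:const}.

\begin{proposition}\label{pr:F}
 Let $\s$ be a splitting of $N$.
 \begin{itemize}
  \item[(i)] If $\s$ is degenerate, then $F_\s(\tau)>N=\inf F_\s$ for all $\tau>0$, and $\Lambda_\s=N^2/2$.
  \item[(ii)] Otherwise $F_\s$ has exactly one critical point, which is its global minimizer. If $p=4$, then $\Lambda_\s<N^2/2$.
  \item[(iii)] We have $\Lambda^-(N,j)\geq\Lambda^-(N,0)$. Moreover $\Lambda^+(N,d)\leq c_pN^{\f4{6-p}}$, with strict inequality if $p>4$, and $\Lambda^+(N,d)\to c_pN^{\f4{6-p}}$ as $d\to\infty$.
 \end{itemize}
\end{proposition}

\begin{proof}
 Put $\alpha=q-1=1+2\gamma$. Since $\phi(z)\geq z^{1/\alpha}$ for $z>0$ and $1/\alpha>1/2>\gamma$, we have $F_\s(\tau)\to\infty$ as $\tau\to\infty$. If $p>4$, then also $F_\s(\tau)\sim N\tau^{-\gamma}\to\infty$ as $\tau\to0$, so a minimizer exists. If $p=4$, then $\phi(z)=(z+\sqrt{z^2+4})/2$. Hence $F_\s$ extends to a strictly convex function on $[0,\infty)$, with
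 \[
  F_\s(0)=N,\qquad F_\s'(0)=\f16\Big(3N-\sum_is_i^3\Big).
 \]
 This proves (i) and (ii), except for the uniqueness of the critical point when $p>4$.

 For the latter, let $D=\tau\,d/d\tau$, fix $\sigma$, and put $r=\phi(\tau(1-\sigma^2))$ and $f=\tau^{-\gamma}r$. Differentiating $r^\alpha-1/r=\tau(1-\sigma^2)$ we find
 \[
  \eta:=\f{Dr}r=\f{r^q-1}{\alpha r^q+1}<\f1\alpha,\qquad D\eta=\eta(1+\eta)(1-\alpha\eta),\qquad Df=(\eta-\gamma)f .
 \]
 Therefore
 \[
  D^2f-\Big(\f1\alpha-\gamma\Big)Df=\f{1-\alpha\eta}\alpha\Big((1+\gamma)\eta^2+\gamma(1+\eta)^2\Big)f>0 .
 \]
 Integrating in $\sigma$, we see that $D^2F_\s>0$ wherever $DF_\s=0$. So there is at most one critical point.

 We turn to (iii). The function $s\mapsto F_s(\tau)$ is concave and vanishes at $0$, whence $F_j+F_{N-j}\geq F_N$. For $p=4$ the claims on $\Lambda^+$ follow from (i) and (ii), since the splitting is degenerate when $3d^2\geq N^2$. Let $p>4$. As $d\to\infty$, the functions
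 \[
  d\,F_{N/d}(\tau)=N\tau^{-\gamma}\int_0^1\phi\big(\tau(1-N^2\sigma^2/d^2)\big)\,d\sigma
 \]
 increase strictly and locally uniformly to $N\tau^{-\gamma}\phi(\tau)$. They all lie above $F_N$, so their minimizers stay in a compact subset of $(0,\infty)$. Thus their minima increase strictly to $N\min_\tau\tau^{-\gamma}\phi(\tau)$. This last minimum is attained where $\eta=\gamma$, that is, where $r^q=2/(6-p)$. Hence
 \[
  \kappa_p\Big(\min_{\tau>0}\tau^{-\gamma}\phi(\tau)\Big)^{\f4{6-p}}=\kappa_p\left[\Big(\f{6-p}{p-4}\Big)^\gamma\Big(\f2{6-p}\Big)^{1/2}\right]^{\f4{6-p}}=c_p .\qedhere
 \]
\end{proof}

The functions $F_s$ are normalized areas in the phase plane of the stationary equation. Given $\lambda,h>0$, let
\begin{equation}\label{eq:V}
 V(t):=h+\lambda t^2-\f2p\,t^p,\qquad t\geq0 .
\end{equation}
The function $V(t)/t^2$ decreases strictly from $+\infty$ to $-\infty$. So for each $\sigma\geq0$ there is a unique $a_\sigma>0$ with $V(a_\sigma)=\sigma^2\lambda a_\sigma^2$. In particular $M:=a_0$ is the only zero of $V$, and $V'(M)<0$. We define
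\begin{equation}\label{eq:A}
 A_s(\lambda,h):=2\int_0^M\min\big\{s\sqrt\lambda\,t,\sqrt{V(t)}\big\}\,dt=s\sqrt\lambda\,a_s^2+2\int_{a_s}^M\sqrt{V(t)}\,dt .
\end{equation}

\begin{proposition}\label{pr:area}
 With $\tau=\lambda(qh)^{1/q}/h$, we have
 \begin{equation}\label{eq:AF}
  A_s(\lambda,h)=\sqrt q\,\lambda^\theta h^{1-\theta}F_s(\tau).
 \end{equation}
\end{proposition}

\begin{proof}
 The minimum in \eqref{eq:A} equals $\sqrt\lambda\,t\,\mis\{\sigma\in(0,s):t<a_\sigma\}$. By Fubini's theorem, $A_s=\sqrt\lambda\int_0^sa_\sigma^2\,d\sigma$. If we write $a_\sigma^2=(qh)^{1/q}r$, the equation for $a_\sigma$ becomes $r^{q-1}-1/r=\tau(1-\sigma^2)$. Hence $A_s=\sqrt\lambda\,(qh)^{1/q}\tau^\gamma F_s(\tau)$. This is \eqref{eq:AF}, because $(1+\gamma)/q=1/2$ and $\gamma=\theta-1/2$.
\end{proof}

The following estimate is the source of our lower bounds. For $u\in H^1(\G)$ and $t>0$, let $n_\K(t)$ and $n_\RR(t)$ be the numbers of points of $\K$ and of $\RR$ at which $u=t$.

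\begin{proposition}\label{pr:lower}
 Let $u\in\Hm$ satisfy $u\geq0$ and $E(u,\G)\leq0$, and let $\s$ be a splitting of $N$. Assume that, for almost every $t\in(0,\max_\K u)$,
 \begin{equation}\label{eq:count}
  n_\K(t)\,y+n_\RR(t)\,z\geq\sum_i\min\{s_iz,y\}\qquad\forall\,y,z>0 .
 \end{equation}
 Then $\mu^\beta L\geq\kappa_pF_\s(\tau)^{\f4{6-p}}$ for some $\tau>0$. In particular, $\mu^\beta L\geq\Lambda_\s$.
\end{proposition}

\begin{proof}
 Since $E(u,\G)\leq0$, the number $M:=\max_\K u$ is positive. Take
 \[
  \lambda=\f{\theta c}\mu,\qquad h=\f{(1-\theta)c}L,
 \]
 with $c>0$ chosen so that $h+\lambda M^2=\f2pM^p$. Then $M$ is the zero of the function $V$ in \eqref{eq:V}, and so $V(u)\geq0$ on $\K$. We use in turn the identity $c=\lambda\mu+hL$, Young's inequality, the one-dimensional area formula and \eqref{eq:count}:
 \begin{align*}
  c\geq2E(u,\G)+c&=\int_\K\big(|u'|^2+V(u)\big)\,dx+\int_\RR\big(|u'|^2+\lambda u^2\big)\,dx\\
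  &\geq2\int_\K\sqrt{V(u)}\,|u'|\,dx+2\int_\RR\sqrt\lambda\,u\,|u'|\,dx\\
  &\geq2\int_0^M\Big(n_\K(t)\sqrt{V(t)}+n_\RR(t)\sqrt\lambda\,t\Big)\,dt\ \geq\ \sum_iA_{s_i}(\lambda,h).
 \end{align*}
 By \eqref{eq:AF}, the last sum equals
 \[
  c\,\sqrt q\,\Big(\f\theta\mu\Big)^\theta\Big(\f{1-\theta}L\Big)^{1-\theta}F_\s(\tau)=c\,\Big(\f{\kappa_p}{\mu^\beta L}\Big)^{1-\theta}F_\s(\tau).
 \]
 Since $1-\theta=(6-p)/4$, the claim follows.
\end{proof}

Our competitors will be assembled from the following pieces.

\begin{proposition}\label{pr:profile}
 Let $\s$ be a nondegenerate splitting of $N$. There exist $\lambda>0$, an even function $U\in C^2(\R)$ and numbers $l_i\geq0$, with $l_i=l_{i'}$ whenever $s_i=s_{i'}$, such that the quantities
 \[
  \mu_i:=\int_0^{l_i}U^2dx+\f{s_iU(l_i)^2}{2\sqrt\lambda},\qquad e_i:=\int_0^{l_i}\Big(|U'|^2-\f2p|U|^p\Big)dx+\f{s_i\sqrt\lambda\,U(l_i)^2}2
 \]
 satisfy
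 \[
  \sum_ie_i=0,\qquad\Big(\sum_i\mu_i\Big)^\beta\sum_il_i=\Lambda_\s .
 \]
\end{proposition}

Note that the last terms of $\mu_i$ and $e_i$ are $s_i$ times $\int_0^\infty w^2$ and $\int_0^\infty|w'|^2$, for the tail $w(x)=U(l_i)e^{-\sqrt\lambda x}$.

\begin{proof}
 Choose $\lambda,h>0$ so that $\tau=\lambda(qh)^{1/q}/h$ is the minimizer of $F_\s$. Let $U$ solve $U''=\lambda U-|U|^{p-2}U$ with $U(0)=M$ and $U'(0)=0$. Then $|U'|^2=V(|U|)$, and $U$ decreases from $M$ to $a_{s_i}$ on $[0,l_i]$, where
 \[
  l_i:=\int_{a_{s_i}}^M\f{dt}{\sqrt{V(t)}} .
 \]
 The substitution $t=U(x)$ in the second expression in \eqref{eq:A} gives
 \begin{equation}\label{eq:legendre}
  A_{s_i}=e_i+\lambda\mu_i+hl_i .
 \end{equation}
 Now differentiate that expression with respect to $h$ and $\lambda$. The terms containing derivatives of $a_s$ cancel, since $\sqrt{V(a_s)}=s\sqrt\lambda\,a_s$. The endpoint $M$ gives no contribution, since it is a simple zero of $V$. Thus
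 \[
  \partial_hA_{s_i}=l_i,\qquad\partial_\lambda A_{s_i}=\f{s_ia_{s_i}^2}{2\sqrt\lambda}+\int_{a_{s_i}}^M\f{t^2\,dt}{\sqrt{V(t)}}=\mu_i .
 \]
 Let $A=\sum_iA_{s_i}=\sqrt q\,\lambda^\theta h^{1-\theta}F_\s(\tau)$. As $F_\s'(\tau)=0$, we obtain
 \[
  \lambda\sum_i\mu_i=\theta A,\qquad h\sum_il_i=(1-\theta)A .
 \]
 Then $\sum_ie_i=0$ by \eqref{eq:legendre}. Moreover
 \[
  \Big(\sum_i\mu_i\Big)^\theta\Big(\sum_il_i\Big)^{1-\theta}=\theta^\theta(1-\theta)^{1-\theta}\sqrt q\,F_\s(\tau)=\Lambda_\s^{1-\theta}.\qedhere
 \]
\end{proof}

The last tool is a compactness result in which the lengths are allowed to vary.

\begin{proposition}\label{pr:compact}
 Let $\G_n\in[\G]$, with cores $\K_n$ of length $L_n$. Assume that the length of each bounded edge has a finite limit, and that these limits are not all zero. Let $\G_\infty$ be the graph with the limit lengths, in which the edges of length zero are contracted. Let $u_n\in H^1_\mu(\G_n)$ satisfy $Q(u_n,\G_n)\to Q_\infty<\infty$, and put $M_n=\max_{\K_n}|u_n|$.
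 \begin{itemize}
  \item[(i)] If $M_n\not\to0$, then $Q(u,\G_\infty)\leq Q_\infty$ for some $u\in H^1(\G_\infty)\setminus\{0\}$.
  \item[(ii)] If $M_n\to0$, then $p=4$ and $Q_\infty\geq N^2/2$.
 \end{itemize}
 Consequently $\Lambda(\G_\infty)\leq\liminf_n\Lambda(\G_n)$, and $\Lambda$ is a continuous function of the edge lengths on $[\G]$.
\end{proposition}

\begin{proof}
 Since $Q(u_n,\G_n)$ is bounded,
 \begin{equation}\label{eq:apriori}
  \|u_n'\|_2^2\leq C\|u_n\|_{L^p(\K_n)}^p .
 \end{equation}
 By \eqref{eq:GN}, the right-hand side is at most $C\mu\|u_n\|_\infty^{p-2}\leq C'\|u_n'\|_2^{(p-2)/2}$. As $p<6$, the norms $\|u_n'\|_2$ are bounded.

 (i) Pass to a subsequence with $M_n\geq c>0$, and parametrize each bounded edge of positive limit length affinely over its limit. Along a further subsequence, $u_n$ converges weakly in $H^1$ on these edges and on the half-lines, uniformly on the former, and pointwise at all vertices. On the other edges the oscillation of $u_n$ and the integral of $|u_n|^p$ tend to zero. So the limit $u$ belongs to $H^1(\G_\infty)$, and the maximum of $|u|$ on the core is at least $c$. The $L^p$ norms on the cores converge, and weak lower semicontinuity gives $Q(u,\G_\infty)\leq Q_\infty$.

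 (ii) By \eqref{eq:apriori}, the oscillation of $u_n$ on $\K_n$ is at most $\sqrt{L_n}\|u_n'\|_2=O(M_n^{p/2})=o(M_n)$. Hence the second inequality in \eqref{eq:GN} gives $4\mu\|u_n'\|_2^2\geq(1+o(1))N^2M_n^4$, and
 \[
  Q(u_n,\G_n)\geq(1+o(1))\,L_n\left(\f{pN^2\mu^{(p-4)/2}}{8L_nM_n^{p-4}}\right)^{\f2{6-p}} .
 \]
 The right-hand side diverges if $p>4$ and tends to $N^2/2$ if $p=4$.

 By \eqref{eq:flat}, in both cases $\Lambda(\G_\infty)\leq Q_\infty$. Choosing almost optimal functions $u_n$, we get the lower semicontinuity of $\Lambda$. On $[\G]$ it is also upper semicontinuous: once the bounded edges are parametrized over $[0,1]$, it is an infimum of continuous functions of the lengths.
\end{proof}

\section{Proof of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{th:threshold}]
 Clearly $\Lambda(\G)<\infty$. If $\mu^\beta L>\Lambda(\G)$, then by \eqref{eq:sign} some $u\in\Hm$ has negative energy. If $\mu^\beta L<\Lambda(\G)$, then every $u\in\Hm$ has positive energy. In both cases we conclude by Proposition \ref{pr:T}. In the same way, if $\mu^\beta L=\Lambda(\G)$, then the infimum of the energy is zero, and the ground states are exactly the minimizers of $Q$ of mass $\mu$.

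 Now apply Proposition \ref{pr:compact}, with $\G_n=\G$, to a minimizing sequence for $Q$ of fixed mass. By \eqref{eq:flat}, case (ii) can occur only if $p=4$ and $\Lambda(\G)=N^2/2$. Otherwise $Q$ has a minimizer, which can be normalized to any mass. In either case $\Lambda(\G)>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
 The proof has five parts.

 \medskip\noindent\emph{Part (i): the lower bound in \eqref{eq:bounds}.} We claim that every nonnegative $u\in H^1(\G)$ satisfies \eqref{eq:count} with $\s=(j,N-j)$. For this splitting the right-hand side of \eqref{eq:count} is at most
 \[
  \min\{Nz,\ jz+y,\ 2y\}.
 \]
 Let $t\in(0,\max_\K u)$ be different from $\min_\K u$ and from the values of $u$ at the vertices. Since $u$ vanishes at infinity, every half-line starting at a vertex where $u>t$ contains a point where $u=t$. There are three cases.

 If $n_\K(t)=0$, then $u>t$ on the connected set $\K$, so $n_\RR(t)\geq N$.

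 If $n_\K(t)=1$, let $x$ be the point of $\K$ where $u=t$; it is interior to an edge. Then $\K\setminus\{x\}$ is the disjoint union of the nonempty open sets where $u>t$ and $u<t$. So the edge is a bridge and $u>t$ on one of its sides. Hence $n_\RR(t)\geq j$.

 If $n_\K(t)\geq2$, the left-hand side of \eqref{eq:count} is at least $2y$.

 This proves the claim. Given $u\geq0$ with $Q(u,\G)<\infty$, multiply it by a constant so that its mass satisfies $\mu^\beta L=Q(u,\G)$. Then $E(u,\G)=0$, and Proposition \ref{pr:lower} yields $Q(u,\G)\geq\Lambda^-(N,j)$.

 \medskip\noindent\emph{Part (ii): proof of \eqref{eq:inf}.} If $\s=(j,N-j)$ is degenerate, \eqref{eq:inf} follows from Part (i) and \eqref{eq:flat}. Otherwise take $\lambda,U,l_1,l_2$ from Proposition \ref{pr:profile}. Choose a bridge whose sides carry $j$ and $N-j$ half-lines; if there are no bridges, choose any edge of $\K$. Let $\G_\varepsilon\in[\G]$ be the graph in which this edge is the interval $[-l_1,l_2]$, and all the other bounded edges have length $\varepsilon$. For a bridge, the endpoint $-l_1$ is placed on the side with $j$ half-lines.

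 Define $u_\varepsilon=U$ on the chosen edge. For a bridge, extend it by the constants $U(l_1)$ and $U(l_2)$ on the two sides. If there are no bridges, then $l_1=l_2$, and we extend it by the constant $U(l_1)$. On the $i$-th half-line put $u_\varepsilon(x)=u_\varepsilon(v_i)e^{-\sqrt\lambda x}$. As $\varepsilon\to0$, the length of the core tends to $l_1+l_2$, the mass tends to $\mu_1+\mu_2$, and $2E(u_\varepsilon,\G_\varepsilon)\to e_1+e_2=0$. Since $\|u_\varepsilon'\|_2$ is a positive constant, it follows that
 \[
  Q(u_\varepsilon,\G_\varepsilon)\to(\mu_1+\mu_2)^\beta(l_1+l_2)=\Lambda^-(N,j).
 \]

 \medskip\noindent\emph{Part (iii): the upper bound in \eqref{eq:bounds}.} For $x\in\K$ let $\delta(x)$ be the distance of $x$ from the set $\{v_1,\dots,v_N\}$, which has $m$ elements. The function $\delta$ is piecewise affine with slopes $\pm1$. Let $\zeta(r)$ be the number of points where $\delta=r$. We claim that
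 \begin{equation}\label{eq:zeta}
  \zeta(r)\leq d^*\qquad\text{for almost every }r>0 .
 \end{equation}
 Let $r\in(0,\max\delta)$ be different from the values of $\delta$ at the vertices and at its corner points. Identifying $v_1,\dots,v_N$ turns $\K$ into a graph with $b+m-1$ independent cycles, in which $\{\delta\leq r\}$ is connected. Contract this set to a point. We obtain a connected graph with $b'\leq b+m-1$ independent cycles. Its new vertex has degree $\zeta(r)$, and at most $\nu$ of its other vertices have degree one. The identity $\sum_v(\deg v-2)=2b'-2$ then gives $\zeta(r)\leq2b'+\nu\leq d^*$.

 Now set
 \[
  \rho(x):=\f1{d^*}\mis\{y\in\K:\delta(y)>\delta(x)\}=\f1{d^*}\int_{\delta(x)}^\infty\zeta(r)\,dr,\qquad x\in\K .
 \]
 The function $\rho$ is Lipschitz continuous, $|\rho'|\leq1$ by \eqref{eq:zeta}, and $\rho(v_i)=L/d^*$ for all $i$. Since the level sets of $\delta$ are finite, $\rho$ is uniformly distributed:
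 \begin{equation}\label{eq:equi}
  \int_\K f(\rho(x))\,dx=d^*\int_0^{L/d^*}f(x)\,dx\qquad\text{for every continuous }f .
 \end{equation}

 Let $\s$ consist of $d^*$ numbers equal to $N/d^*$. If $\s$ is degenerate, the upper bound is \eqref{eq:flat}. Otherwise apply Proposition \ref{pr:profile}, and dilate $\G$ so that $L=d^*l_1$. Define $u=U\circ\rho$ on $\K$ and $u=U(l_1)e^{-\sqrt\lambda x}$ on the half-lines. By \eqref{eq:equi} and $|\rho'|\leq1$, the mass of $u$ is $\mu=d^*\mu_1$, and $2E(u,\G)\leq d^*e_1=0$. Hence \eqref{eq:sign} gives $\Lambda(\G)\leq\mu^\beta L=\Lambda^+(N,d^*)$.

 \medskip\noindent\emph{Part (iv): graphs attaining the upper bound.} Let $\St$ consist of $N$ half-lines, $b$ loops of length $2$ and $\nu$ terminal edges of length $1$, all attached at one vertex $o$. Its core is a stower in the sense of \cite{BL}, of length $L=2b+\nu=d$. We show that
 \begin{equation}\label{eq:stower}
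  \Lambda(\St)=\Lambda^+(N,d)\qquad\text{if }d\geq d_{p,N} .
 \end{equation}
 If not, Part (iii) and Proposition \ref{pr:F} give $\Lambda(\St)<\Lambda^+(N,d)\leq c_pN^{\f4{6-p}}$. By Theorem \ref{th:threshold} there is a ground state $u>0$ whose mass satisfies $\mu^\beta d=\Lambda(\St)$, and its energy is zero. Its multiplier $\lambda$ is positive, because $\lambda\mu=\|u\|_{L^p(\K)}^p-\|u'\|_2^2=(q-1)\|u'\|_2^2$. By \eqref{eq:GN},
 \[
  \|u\|_\infty^4\leq4\mu\|u'\|_2^2\leq\f8p\,\mu^2\|u\|_\infty^{p-2},
 \]
 and therefore
 \begin{equation}\label{eq:small}
  (p-1)\|u\|_\infty^{p-2}\leq(p-1)\Big(\f8p\Big)^\beta\f{\Lambda(\St)^2}{d^2}<\f{\pi^2}4 .
 \end{equation}

 Identify each loop with $[-1,1]$. Identify each terminal edge with $[0,1]$, the terminal vertex being $0$, and extend $u$ evenly from this edge to $[-1,1]$. The functions so obtained, and their reflections, solve $\psi''+\psi^{p-1}=\lambda\psi$ on $[-1,1]$ with $\psi(\pm1)=u(o)$. The difference $w\in H^1_0(-1,1)$ of any two of them satisfies
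 \[
  \int_{-1}^1\big(|w'|^2+\lambda w^2\big)\,dx\leq(p-1)\|u\|_\infty^{p-2}\int_{-1}^1w^2\,dx .
 \]
 By \eqref{eq:small} and the Poincar\'e inequality, $w=0$. So $u$ has the same profile on all the $d$ half-loops and terminal edges.

 It follows that $n_\K(t)\geq d$ for almost every $t\in(u(o),\max_\K u)$, while $n_\RR(t)\geq N$ for $t\in(0,u(o))$. Hence \eqref{eq:count} holds for the splitting into $d$ equal parts, for which its right-hand side is $\min\{Nz,dy\}$. Proposition \ref{pr:lower} gives $\Lambda(\St)\geq\Lambda^+(N,d)$, a contradiction.

 \medskip\noindent\emph{Part (v): proof of \eqref{eq:sup}.} Fix a spanning tree of $\K$; it contains the $\nu$ terminal edges. Give length $1$ to these edges, length $1/n$ to the other edges of the tree, and length $2$ to the $b$ edges outside the tree. The resulting graphs $\G_n\in[\G]$ converge to $\St$ in the sense of Proposition \ref{pr:compact}. By \eqref{eq:stower},
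 \[
  \liminf_n\Lambda(\G_n)\geq\Lambda(\St)=\Lambda^+(N,d).
 \]
 Finally, $d=d^*$ if $m=1$. If $p=4$, then $d^*\geq d\geq d_{4,N}>N/\sqrt3$, so $\Lambda^+(N,d)=\Lambda^+(N,d^*)=N^2/2$. This gives the last assertion of the theorem.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:range}]
 By \eqref{eq:bounds} and Proposition \ref{pr:F}(iii), all the values of $\Lambda$ lie in the stated interval. The left endpoint is attained, by Example \ref{ex:one}.

 Consider the topology of a star with $d\geq d_{p,N}$ terminal edges and with $N$ half-lines at its centre. It has $j=0$. By continuity, the values of $\Lambda$ on this topology form an interval. This interval has infimum $\Lambda^-(N,0)$ by \eqref{eq:inf}, and it contains $\Lambda^+(N,d)$ by \eqref{eq:stower}. The latter number equals $N^2/2$ if $p=4$, and it tends to $c_pN^{\f4{6-p}}$ as $d\to\infty$ if $p>4$. So the whole interval is covered.

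 Since $\Lambda$ is invariant under dilations, the formulas for $L_1$ and $L_2$ follow from Theorem \ref{th:threshold}. By Proposition \ref{pr:F}, $L_1=L_2$ exactly when $(0,N)$ is degenerate, that is, when $p=4$ and $N=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:four}]
 \emph{Part (i).} By \eqref{eq:inf}, \eqref{eq:flat} and Proposition \ref{pr:F}, we have $\Lambda=N^2/2$ on all of $[\G]$ if and only if
 \[
  j^3+(N-j)^3\leq3N .
 \]
 The left-hand side is at least $N^3/4$, so this fails for $N\geq4$. It always holds for $N=1$. For $N\in\{2,3\}$ it fails if $j=0$, and it holds in the remaining cases $(N,j)=(2,1)$, $(3,1)$, $(3,\f32)$.

 Assume that it holds, and let $u\in\Hm$ have nonpositive energy. By Part (i) of the proof of Theorem \ref{th:main}, Proposition \ref{pr:lower} applies to $|u|$ with $\s=(j,N-j)$. Together with Proposition \ref{pr:F}(i), it gives $\mu L\geq\f12F_\s(\tau)^2>N^2/2$. So there is no ground state if $\mu L\leq N^2/2$. For $\mu L>N^2/2$ there is one by Theorem \ref{th:threshold}.

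 \medskip\noindent\emph{Part (ii).} For $l\in[N^{-2},N^{-1}]$ let $\G_l$ be the following graph, with $L=1$. At a vertex $o$ we attach $N$ half-lines, one terminal edge of length $l$, and $N^2-1$ terminal edges of length $(1-l)/(N^2-1)$. For $l=N^{-2}$ we have $\Lambda(\G_l)=N^2/2$, by \eqref{eq:stower}. For $l=N^{-1}$ we have $\Lambda(\G_l)\leq10N/3<N^2/2$, by \eqref{eq:tent}. Let $l_*$ be the infimum of the $l$ for which $\Lambda(\G_l)<N^2/2$. By continuity, $\Lambda(\G_{l_*})=N^2/2$.

 Set $\mu=N^2/2$. There are $l_n\to l_*$ and nonnegative functions $u_n\in H^1_\mu(\G_{l_n})$ with negative energy. They satisfy $\Lambda(\G_{l_n})\leq Q(u_n,\G_{l_n})<N^2/2$, so $Q(u_n,\G_{l_n})\to N^2/2$. It suffices to show that $M_n\not\to0$, in the notation of Proposition \ref{pr:compact}. Indeed, $Q(\cdot,\G_{l_*})$ then has a minimizer, so there is a ground state at the threshold and $\G_{l_*}$ is the required graph.

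 Suppose that $M_n\to0$, and drop the index $n$. Put $a=u(o)$ and $\omega=\|u'\|_{L^2(\K)}$. The energy is negative, so $|u-a|\leq\omega\leq M^2$ on $\K$. Hence $a>0$ for large $n$, and $u=a(1+o(1))$ uniformly on $\K$. All the bounded edges have length at most $1/N$, so the Poincar\'e inequality gives $\|u-a\|_{L^2(\K)}\leq\f{2\omega}{\pi N}$. Expanding $u^4$ around $a$, we get
 \[
  \f12\int_\K u^4\,dx\leq\f{a^4}2+\f4\pi\,\f{a^3}N\,\omega+o(1)\,\omega^2 .
 \]
 On the other hand, by \eqref{eq:GN},
 \[
  \int_\RR|u'|^2dx\geq\f{N^2a^4}{4\big(\mu-\|u\|_{L^2(\K)}^2\big)}=\f{a^4}2+(1+o(1))\f{a^6}{N^2} .
 \]
 Therefore
 \[
  2E(u,\G_l)\geq(1+o(1))\Big(\omega^2+\f{a^6}{N^2}\Big)-\f4\pi\,\f{a^3}N\,\omega .
 \]
 Since $4/\pi<2$, the right-hand side is positive for large $n$. This is a contradiction.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{ADST} R. Adami, S. Dovetta, E. Serra, P. Tilli, Dimensional crossover with a continuum of critical exponents for NLS on doubly periodic metric graphs, \emph{Anal. PDE} 12 (2019), 1597--1612.

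\bibitem{AST} R. Adami, E. Serra, P. Tilli, NLS ground states on graphs, \emph{Calc. Var. Partial Differential Equations} 54 (2015), 743--761.

\bibitem{A} S. Ariturk, Eigenvalue estimates on quantum graphs, arXiv:1609.07471.

\bibitem{BL} R. Band, G. L\'evy, Quantum graphs which optimize the spectral gap, \emph{Ann. Henri Poincar\'e} 18 (2017), 3269--3323.

\bibitem{BKKM} G. Berkolaiko, J.B. Kennedy, P. Kurasov, D. Mugnolo, Edge connectivity and the spectral gap of combinatorial and quantum graphs, \emph{J. Phys. A} 50 (2017), 365201.

\bibitem{BCT} W. Borrelli, R. Carlone, L. Tentarelli, An overview on the standing waves of nonlinear Schr\"odinger and Dirac equations on metric graphs with localized nonlinearity, arXiv:1901.02696.

\bibitem{C} D.H. Cao, Eigenvalue bounds for Schr\"odinger operators on quantum graphs with $\delta$-coupling conditions, arXiv:2503.09235.

\bibitem{DT} S. Dovetta, L. Tentarelli, $L^2$-critical NLS on noncompact metric graphs with localized nonlinearity: topological and metric features, \emph{Calc. Var. Partial Differential Equations} 58 (2019), art. 108.

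\bibitem{F} L. Friedlander, Extremal properties of eigenvalues for a metric graph, \emph{Ann. Inst. Fourier} 55 (2005), 199--211.

\bibitem{GSD} S. Gnutzmann, U. Smilansky, S. Derevyanko, Stationary scattering from a nonlinear network, \emph{Phys. Rev. A} 83 (2011), 033831.

\bibitem{KKT} G. Karreskog, P. Kurasov, I. Trygg Kupersmidt, Schr\"odinger operators on graphs: symmetrization and Eulerian cycles, \emph{Proc. Amer. Math. Soc.} 144 (2016), 1197--1207.

\bibitem{M} L. Modica, The gradient theory of phase transitions and the minimal interface criterion, \emph{Arch. Rational Mech. Anal.} 98 (1987), 123--142.

\bibitem{ST} E. Serra, L. Tentarelli, On the lack of bound states for certain NLS equations on metric graphs, \emph{Nonlinear Anal.} 145 (2016), 68--82.

\bibitem{T} L. Tentarelli, NLS ground states on metric graphs with localized nonlinearities, \emph{J. Math. Anal. Appl.} 433 (2016), 291--304; arXiv:1503.00455.

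\end{thebibliography}

\end{document}
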